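\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dimT}{\dim_{\operatorname{T}}}
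\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{On the Poincar\'e--Bendixson theory for one-dimensional attractors of semiflows in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.M.~Anikushin proved that a semiflow on a one-dimensional compact invariant set with zero first \v{C}ech cohomology has no chain recurrent points other than equilibria. We remove the cohomological assumption and make the assumption on dimension local. First, for an arbitrary compact invariant set, we bound by its first Betti number a joint count of the chain components, periodic orbits, quasiminimal sets and ergodic measures that meet its one-dimensional part. Second, for one-dimensional attractors in locally connected spaces, we prove that every limit set without equilibria is an attracting periodic orbit, and that the topological entropy vanishes if the Betti number is finite, as it always is in a Banach space or a manifold. Third, we show that the inequalities are optimal: all values that they allow are realized.
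\end{abstract}

\section{Introduction}

Two classical theorems describe recurrence for planar vector fields. The Bendixson criterion forbids cycles when areas contract in a simply connected domain, and the Poincar\'e--Bendixson theorem describes the limit sets when cycles are present. Smith \cite{Smith} and Li and Muldowney \cite{LiMuldowney} carried the first of them over to attractors of Hausdorff dimension less than $2$. Recently, Anikushin found the topological reason behind these results. He proved \cite[Theorem 1.1]{Anikushin} that if a compact invariant set $\cA$ of a continuous semiflow satisfies
\begin{equation}\label{EQ: Old}
\check{H}^{1}(\cA;\Z)=0 \qquad\text{and}\qquad \dimT\cA\leq 1,
\end{equation}
then all chain recurrent points in $\cA$ are equilibria. Here $\dimT$ is the topological dimension.

The first condition in \eqref{EQ: Old} fails for global attractors of systems with angular coordinates, and it may fail for local attractors in any phase space. The second one fails as soon as a single piece of $\cA$ is two-dimensional. In this paper, we determine how much recurrence the one-dimensional part of $\cA$ can carry when neither condition is imposed.

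Let $\varphi$ be a continuous semiflow in a metric space $\cX$, and let $\cA$ be a compact invariant set. Denote by $\cE$ the set of equilibria in $\cA$, and put
\[
b:=\rank\check{H}^{1}(\cA;\Z)\in\{0,1,\ldots,\infty\}.
\]
We call a point of $\cA\setminus\cE$ \textit{thin} if it has a neighborhood in $\cA$ of topological dimension at most $1$. A point $x$ is \textit{recurrent} if $x\in\omega(x)$. If such a point is neither stationary nor periodic, then $\omega(x)$ is called a \textit{quasiminimal set}. For the semiflow $(\cA,\varphi)$, let
\begin{itemize}
\item $c$ be the number of chain components that contain a thin point, but no thin recurrent point (a homoclinic loop is an example);
\item $p$ be the number of periodic orbits that contain a thin point;
\item $q$ be the number of quasiminimal sets that contain a thin point;
\item $e$ be the number of ergodic invariant probability measures whose support is one of these quasiminimal sets.
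\end{itemize}
If $\dimT(\cA\setminus\cE)\leq1$, then every nonstationary point is thin. In this case, $p+e$ is the number of all ergodic probability measures other than those sitting at equilibria.

\begin{theorem}\label{TH: Count}
For any compact invariant set $\cA$ of a continuous semiflow in a metric space, the following holds:
\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{EQ: First}
c+p+\max\{q,e\}\leq b.
\end{equation}
\item[(b)] If $\check{H}^{1}(\cA;\Z)$ is finitely generated, then
\begin{equation}\label{EQ: Second}
c+p+q+\max\{q,e\}\leq b.
\end{equation}
\item[(c)] If $\check{H}^{1}(\cA;\Z)$ is cyclic and $\dimT(\cA\setminus\cE)\leq1$, then, for each chain component, either it is a periodic orbit, or $\alpha(\gamma)\cup\omega(\gamma)\subset\cE$ for every complete trajectory $\gamma$ in it.
\end{enumerate}
\end{theorem}

For $b=0$, item (a) says that no thin point is chain recurrent, whatever the dimension of the rest of $\cA$. Under \eqref{EQ: Old}, this is Anikushin's theorem.

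For $b>0$, a general one-dimensional invariant set may be a solenoid or may even have positive entropy, see Remark \ref{REM: Necessity}. Attractors turn out to be far more rigid. Below, ANR stands for absolute neighborhood retract. Open subsets of normed spaces and metrizable Banach manifolds are ANRs.

\begin{theorem}\label{TH: Attractors}
Suppose that
\begin{enumerate}
\item[1)] $\cX$ is locally connected;
\item[2)] $\cA$ attracts a neighborhood of itself.
\end{enumerate}
Then the following holds:
\begin{enumerate}
\item[(a)] Any minimal subset of $\cA$ that contains a thin point is a periodic orbit, and it attracts a neighborhood of itself in $\cX$.
\item[(b)] The inequality \eqref{EQ: Second} is satisfied.
\item[(c)] If $b<\infty$ (which is always so if $\cX$ is an ANR), then any ergodic measure on $\cA$ whose support contains a thin point has zero entropy.
\end{enumerate}
In particular, if $\dimT(\cA\setminus\cE)\leq1$, then the $\omega$-limit set of any point attracted by $\cA$ either contains an equilibrium or is an attracting periodic orbit. If also $b<\infty$, then $(\cA,\varphi)$ has zero topological entropy.
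\end{theorem}

Thus, in any Banach space or manifold, an attractor of Hausdorff dimension less than $2$ has the Poincar\'e--Bendixson property and zero entropy. No smoothness, injectivity or simple connectedness is needed. On a cylinder $(\R/\Z)\times\mathbb{E}$ over a Banach space $\mathbb{E}$, an attractor of bounded sets has cyclic first cohomology, see Lemma \ref{LEM: Restriction}. If it is one-dimensional, then Theorem \ref{TH: Count} gives the full planar alternative, and at most one chain component contains nonstationary points. For $b=2$, this alternative fails, as Cherry flows on the torus show \cite{Cherry}.

There are no further relations between the five numbers.

\begin{theorem}\label{TH: Sharp}
Let $b,c,p,q,e$ be nonnegative integers such that $e=0$ whenever $q=0$.
\begin{enumerate}
\item[(a)] If they satisfy \eqref{EQ: First}, then they are realized by a flow on a compact metric space $\cX=\cA$ with $\dimT\cA\leq1$.
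\item[(b)] If they satisfy \eqref{EQ: Second}, then they are realized by a semiflow on a compact ANR whose global attractor $\cA$ has $\dimT\cA\leq1$.
\end{enumerate}
\end{theorem}

Let us compare these results with earlier work. On a closed orientable surface with first Betti number $2g$, there are at most $g$ quasiminimal sets by a theorem of Maier \cite{Maier}, there are at most $g$ nontrivial ergodic measures by a theorem of Katok \cite{Katok}, and the entropy is zero by a theorem of Young \cite{Young}. For one-dimensional attractors, the first and third statements have exact analogs. The second does not, since $e=b-1$ is possible. A particular smooth situation with $b=2$, arising from a homoclinic figure eight, was described by Turaev and Shilnikov \cite{TuraevShilnikov}.

Item (a) of Theorem \ref{TH: Attractors} was proved by Athanassopoulos \cite{Athanassopoulos} when $\varphi$ is a flow, $\cX$ is locally compact, and the attractor itself is minimal. For suspensions of minimal Cantor systems, the bounds on $e$ in Theorem \ref{TH: Count} are known from the theory of dimension groups \cite{EffrosShen,HPS}. In discrete time the picture is different: the topology of a one-dimensional attractor may force its entropy to be positive \cite{ABS}.

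In Section \ref{SEC: Count}, we prove Theorem \ref{TH: Count}. As in \cite{Anikushin}, a zero-dimensional local section gives a circle-valued function. We construct such functions directly for semiflows, which makes the argument local, and study the group generated by their classes. In Section \ref{SEC: Attractors}, we prove Theorem \ref{TH: Attractors} by extending the sections to a neighborhood of the attractor. Section \ref{SEC: Sharp} contains the examples for Theorem \ref{TH: Sharp}. They are only continuous, and we do not address whether smoothness improves the bound on $e$.

\section{Preliminaries}\label{SEC: Prelim}

In this section, we fix terminology and collect some standard facts. The distance in $\cX$ is denoted by $d$. A set $\cY$ is \textit{positively invariant} if $\varphi^{t}(\cY)\subset\cY$ for all $t\geq0$, and \textit{invariant} if equality holds. We say that $\cA$ \textit{attracts} $\cY$ if each neighborhood of $\cA$ contains $\varphi^{t}(\cY)$ for all large $t$. Periodic orbits are nonstationary, and invariant measures are Borel probability measures.

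A $(\delta,T)$-\textit{chain} is a sequence $x_{0},\ldots,x_{n}$, where $n\geq1$, with $d(\varphi^{t_{j}}(x_{j-1}),x_{j})<\delta$ for some $t_{j}\geq T$. A point is \textit{chain recurrent} if such chains lead from it to itself for all $\delta,T>0$. The \textit{chain components} are the connected components of the chain recurrent set of $(\cA,\varphi)$. A compact invariant set $\cK$ is \textit{internally chain recurrent} if all its points are chain recurrent for $(\cK,\varphi)$. We use the following result of Conley \cite{Conley}, see \cite[Section 5]{Benaim} for semiflows.
\begin{description}
\item[(CR)] Chain components and $\omega$-limit sets of points of $\cA$ are compact, connected, invariant and internally chain recurrent.
\end{description}

Put $\T:=\R/\Z$. A \textit{lift} of a continuous function $f\colon\cY\to\T$ is a continuous real function equal to $f$ modulo $1$. Let $H(\cY)$ be the group of continuous functions $\cY\to\T$ modulo those that have a lift, and write $[f]$ for the class of $f$. This group is torsion-free: if $g$ is a lift of $nf$, then $f-g/n$ takes finitely many values and hence has a lift. The following is the classical Bruschlinsky theorem, see, e.g., \cite{Morita}.
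\begin{description}
\item[(CH)] For compact metric spaces $\cY$, there is a natural isomorphism $H(\cY)\cong\check{H}^{1}(\cY;\Z)$.
\end{description}

For positively invariant $\cY$, let $\Delta_{f}(x,t)$ be the increment over $[0,t]$ of a lift of $s\mapsto f(\varphi^{s}(x))$. It is continuous in $(x,t)$, and therefore $[f\circ\varphi^{t}]=[f]$. An invariant measure $\mu$ on a compact invariant set $\cK$ defines a homomorphism
\[
\rho_{\mu}\colon H(\cK)\to\R,\qquad \rho_{\mu}([f]):=\int\Delta_{f}(x,1)\,d\mu(x),
\]
which is Schwartzman's asymptotic cycle \cite{Schwartzman}. If $\mu$ is ergodic, then $\Delta_{f}(x,t)/t\to\rho_{\mu}([f])$ as $t\to\infty$ for $\mu$-almost all $x$.

A \textit{trapping neighborhood} is an open positively invariant neighborhood of $\cA$ that is attracted by $\cA$. The next lemma is essentially known \cite{KapitanskiRodnianski,Anikushin}.

\begin{lemma}\label{LEM: Restriction}
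If $\cA$ attracts $\cY\supset\cA$, then the restriction $H(\cY)\to H(\cA)$ is surjective. It is bijective if $\cY$ is also positively invariant. If $\cA$ attracts a neighborhood of itself, then every neighborhood of $\cA$ contains a trapping one. If, in addition, $\cX$ is an ANR, then $H(\cA)$ is finitely generated.
\end{lemma}
\begin{proof}
Any continuous $f\colon\cA\to\T$ extends to a neighborhood of $\cA$. For large $t$, the function $f\circ\varphi^{t}$ is then defined on $\cY$, and its class restricts to $[f]$. Now let $\cY$ be positively invariant, and let $f\colon\cY\to\T$ have a lift on $\cA$. By the Tietze theorem, it has a lift on a neighborhood of $\cA$ in $\cY$. Hence $[f]=[f\circ\varphi^{t}]=0$ for large $t$.

If $\cO$ is an open neighborhood of $\cA$ attracted by $\cA$, then the set $\cU$ of points whose positive semiorbits lie in $\cO$ is a trapping neighborhood. It is open because only a compact interval of times has to be checked. If $\cX$ is an ANR, then $\cU$ has the homotopy type of a CW complex \cite{Hu}. The inclusion $\cA\to\cU$ then factors, up to homotopy, through a finite complex, so the image of $H(\cU)$ in $H(\cA)$ is finitely generated.
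\end{proof}

Finally, $\ind_{x}\cA\leq1$ means that $x$ has arbitrarily small open neighborhoods in $\cA$ whose boundaries have dimension at most $0$. This holds at every thin point, since the small inductive and covering dimensions agree for separable metric spaces \cite{Engelking}.

\section{Recurrence at thin points}\label{SEC: Count}

In this section, we prove Theorem \ref{TH: Count}. No attraction is assumed here.

\subsection{Cohomology classes of local sections}

Let $z\in\cA\setminus\cE$, and choose $T>0$ with $\varphi^{T}(z)\neq z$. Following Whitney and Bebutov, consider the continuous function $x\mapsto\int_{0}^{T}d(\varphi^{s}(x),z)\,ds$. Its derivative along the semiflow is $d(\varphi^{T}(x),z)-d(x,z)$, which is continuous and positive at $z$. After an affine normalization, we obtain a continuous function $h\colon\cX\to\R$ and an open set $\cN\ni z$ such that
\begin{equation}\label{EQ: Time}
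h(z)=0\qquad\text{and}\qquad 1\leq\frac{d}{dt}h(\varphi^{t}(x))\leq2\quad\text{whenever }\varphi^{t}(x)\in\cN.
\end{equation}
Put $\Pi:=\cA\cap\cN\cap h^{-1}(0)$. By a \textit{gate} we mean a compact and relatively open subset of $\Pi$.

A semiflow need not have a product structure near $\Pi$. The following lemma replaces the product theorem for dimension.

\begin{lemma}\label{LEM: Gates}
Any $x\in\Pi$ with $\ind_{x}\cA\leq1$ lies in arbitrarily small gates. In particular, any thin point lies in arbitrarily small zero-dimensional gates.
\end{lemma}
\begin{proof}
Since $\Pi$ is locally compact, it suffices to show that no continuum $C\subset\Pi$ contains both $x$ and a point $y\neq x$. Suppose that there is one. Choose $t_{0}>0$ such that $\varphi^{t}(C)\subset\cN$ for $t\leq t_{0}$. Let $I_{x}$ and $I_{y}$ be the orbit segments of $x$ and $y$ over $[0,t_{0}]$. By \eqref{EQ: Time}, we have $I_{x}\cap C=\{x\}$ and $x\notin I_{y}\cup\varphi^{t_{0}}(C)$.

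Working in $\cA$, take an open set $\cO\ni x$ with zero-dimensional boundary whose closure misses $I_{y}\cup\varphi^{t_{0}}(C)$. Split $\partial\cO$ into disjoint compact sets $D_{+}\supset\partial\cO\cap C$ and $D_{-}\supset\partial\cO\cap I_{x}$. Let $u$ be the distance to $\partial\cO$, taken with the minus sign in $\cO$, and let
\[
v:=d(\cdot,I_{x}\cup D_{-})-d(\cdot,C\cup D_{+}).
\]
Then $v\geq0$ on $C$, $v\leq0$ on $I_{x}$, and $v\neq0$ on $\partial\cO$. Thus, $w:=u+iv$ has no zeros on $\cA$.

Let $\theta(a,t)$ be the continuous argument of $w(\varphi^{t}(a))$ on $C\times[0,t_{0}]$ with $\theta(a,0)\in[0,\pi]$. Since $u>0$ on $\varphi^{t_{0}}(C)$ and $C$ is connected, there is an integer $k$ such that $|\theta(a,t_{0})-2\pi k|<\pi/2$ for all $a\in C$. As $u>0$ on $I_{y}$, taking $a=y$ gives $k=0$. On the other hand, $\theta(x,0)=\pi$ and $v\leq0$ on $I_{x}$, so $\theta(x,t)$ stays in $[\pi,2\pi]$. This gives $k=1$, a contradiction.

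The last assertion follows because the set of thin points is open in $\cA$.
\end{proof}

Let $\Sigma$ be a gate. Choose an open set $\cW\supset\Sigma$ in $\cX$ such that $\overline{\cW}\subset\cN$ and $\overline{\cW}\cap\Pi=\Sigma$. Then $h$ has no zeros on the compact set $\cA\cap\partial\cW$. So, for $\cY=\cA$ and all small $\varepsilon>0$, we have
\begin{equation}\label{EQ: Side}
|h|>\varepsilon\qquad\text{on }\cY\cap\partial\cW.
\end{equation}
For any positively invariant $\cY\supset\cA$ satisfying \eqref{EQ: Side}, define
\begin{equation}\label{EQ: Clock}
\cB:=\{x\in\cY\cap\cW\colon|h(x)|<\varepsilon\},\qquad
f(x):=\begin{cases}\dfrac12+\dfrac{h(x)}{2\varepsilon}\bmod 1&\text{if }x\in\cB,\\[4pt] 0&\text{if }x\in\cY\setminus\cB.\end{cases}
\end{equation}
By \eqref{EQ: Side}, we have $|h|=\varepsilon$ on the boundary of $\cB$ in $\cY$. Hence $f\colon\cY\to\T$ is continuous, and $\cA\cap f^{-1}(1/2)=\Sigma$.

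By \eqref{EQ: Time}, a trajectory enters $\cB$ at the level $h=-\varepsilon$ and leaves it at the level $h=\varepsilon$, after a time between $\varepsilon$ and $2\varepsilon$. During such a passage, it meets $f^{-1}(1/2)$ exactly once, and a lift of $f$ along it grows by $1$ at a rate of at least $1/(2\varepsilon)$. Between passages the lift is constant. In particular, $\Delta_{f}\geq0$, and $\Delta_{f}(x,t)$ differs by at most $1$ from the number of visits to $f^{-1}(1/2)$ during $[0,t]$.

In the rest of this section, we take $\cY=\cA$ and put $[\Sigma]:=[f]\in H(\cA)$. This class does not depend on $\cW$ and $\varepsilon$. Indeed, decreasing $\varepsilon$ changes $f$ by a homotopy, and two choices of $\cW$ give the same $\cB$ for small $\varepsilon$ by compactness. Choosing disjoint sets $\cW$, we see that $[\Sigma_{1}\cup\Sigma_{2}]=[\Sigma_{1}]+[\Sigma_{2}]$ for disjoint gates in $\Pi$. Moreover, the restriction $[\Sigma]_{\cK}$ of $[\Sigma]$ to a compact set $\cK\subset\cA$ vanishes if $\cK\cap\Sigma=\emptyset$.

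For chain recurrent sets, the converse holds in a strong form. This is an analog of the positivity in ordered cohomology of zero-dimensional homeomorphisms \cite{BH96}.

\begin{lemma}\label{LEM: Positive}
Let $\cK\subset\cA$ be internally chain recurrent, and let $\Sigma_{1},\ldots,\Sigma_{k}$, where $k\geq1$, be gates that meet $\cK$. Then $\sum n_{i}[\Sigma_{i}]_{\cK}\neq0$ for any positive integers $n_{i}$.
\end{lemma}
\begin{proof}
Let $f_{i}$ be the functions \eqref{EQ: Clock} with a common $\varepsilon$, and suppose that $\sum n_{i}f_{i}$ has a lift $g$ on $\cK$. Fix $x\in\Sigma_{1}\cap\cK$, and let $m$ be the least integer greater than $g(x)$. The function $g$ does not decrease along trajectories. It grows at a rate of at least $1/(2\varepsilon)$ near $x$ and at all points where it is not an integer. Hence, if $y=x$ or $g(y)>g(x)$, then $g(\varphi^{t}(y))\geq m$ for all $t\geq2\varepsilon$.

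Choose $\delta>0$ such that the values of $g$ at $\delta$-close points differ by less than $m-g(x)$. By induction, any $(\delta,2\varepsilon)$-chain $x=x_{0},x_{1},\ldots,x_{n}$ in $\cK$ satisfies $g(x_{j})>g(x)$ for $j\geq1$. So it cannot end at $x$, which is a contradiction.
\end{proof}

\begin{remark}
Lemmas \ref{LEM: Gates} and \ref{LEM: Positive}, together with (CR), already give a pointwise form of Anikushin's theorem: if $\check{H}^{1}(\cA;\Z)=0$, then $\ind_{x}\cA\geq2$ at every nonstationary chain recurrent point $x$.
\end{remark}

\subsection{Estimates of the rank}

For a zero-dimensional gate $\Sigma$, let $G(\Sigma)\subset H(\cA)$ be the subgroup generated by the classes of its clopen subsets. Let $G(\Sigma,\cK)$ be its image in $H(\cK)$. Denote by $e(\cK)$ the number of ergodic measures whose support is exactly $\cK$. The lattice argument in item (b) below is familiar from the theory of dimension groups, cf.\ \cite{EffrosShen}.

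\begin{lemma}\label{LEM: Rank}
Let $\cK\subset\cA$ be internally chain recurrent, and let $\Sigma$ be a zero-dimensional gate that meets $\cK$. Then for $G:=G(\Sigma,\cK)$ we have the following:
\begin{enumerate}
\item[(a)] $\rank G\geq\max\{1,e(\cK)\}$;
\item[(b)] If $H(\cA)$ is finitely generated and $\Sigma\cap\cK$ is infinite, then $\rank G\geq1+\max\{1,e(\cK)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{LEM: Positive}, the torsion-free group $G$ is nonzero. Let $\mu_{1},\ldots,\mu_{k}$ be distinct ergodic measures with support $\cK$. For (a), it remains to show that the homomorphisms $\rho_{i}:=\rho_{\mu_{i}}$ are linearly independent on $G$ over $\R$. Suppose that $\sum a_{i}\rho_{i}=0$ on $G$.

Put $\cB^{+}:=\cB\cap\{h>0\}$. For $y\in\Sigma$, let $r(y)$ be the time at which the trajectory of $y$ leaves $\cB$. By \eqref{EQ: Time}, $r$ is continuous. For continuous $u\colon\cA\to\R$, put $\bar{u}(y):=\int_{0}^{r(y)}u(\varphi^{t}(y))\,dt$. By the ergodic theorem, for $\mu_{i}$-almost all $x$ and each of the countably many clopen sets $\Sigma'\subset\Sigma$, we have
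\[
\int_{\cB^{+}}u\,d\mu_{i}=\lim_{t\to\infty}\frac1t\sum_{s}\bar{u}(\varphi^{s}(x)),\qquad
\rho_{i}([\Sigma']_{\cK})=\lim_{t\to\infty}\frac1t\sum_{s}\mathbf{1}_{\Sigma'}(\varphi^{s}(x)),
\]
where the sums run over all $s\in[0,t]$ with $\varphi^{s}(x)\in\Sigma$. Approximating $\bar{u}$ uniformly by locally constant functions, we obtain $\sum a_{i}\int_{\cB^{+}}u\,d\mu_{i}=0$. Thus, $\sum a_{i}\mu_{i}$ vanishes on $\cB^{+}$. The restrictions of the $\mu_{i}$ to $\cB^{+}$ are mutually singular. They are nonzero, since $\cB^{+}$ is open in $\cA$ and meets $\cK$. Hence all $a_{i}$ are zero.

Now we turn to (b). Here $G$ is free of finite rank. For every $n$, we can split $\Sigma$ into clopen sets $\Sigma_{1},\ldots,\Sigma_{n}$, each of which meets $\cK$. We have to exclude two cases.

Suppose that $G\cong\Z$. By Lemma \ref{LEM: Positive}, the classes $[\Sigma_{j}]_{\cK}$ are nonzero integers of the same sign. So their sum $[\Sigma]_{\cK}$ has absolute value at least $n$ for every $n$, which is impossible.

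Suppose that $\rank G=k=e(\cK)$. By the linear independence, $\rho:=(\rho_{1},\ldots,\rho_{k})$ takes a basis of $G$ to a basis of $\R^{k}$, so $\rho(G)$ is discrete. Each vector $\rho([\Sigma_{j}]_{\cK})$ has positive coordinates, because the corresponding function $\Delta_{f}(\cdot,1)$ is continuous, nonnegative, and positive on $\Sigma_{j}\cap\cK$. These $n$ vectors add up to the fixed vector $\rho([\Sigma]_{\cK})$. Hence $\rho(G)$ contains arbitrarily short nonzero vectors, a contradiction.
\end{proof}

The contributions of different sets add up, even when the sets intersect.

\begin{proposition}\label{PROP: Sum}
Let $\cK_{1},\ldots,\cK_{n}\subset\cA$ be internally chain recurrent, and let each $\cK_{i}$ contain a thin point $z_{i}\notin\bigcup_{j<i}\cK_{j}$. Then
\[
\sum_{i=1}^{n}\max\{1,e(\cK_{i})\}\leq b.
\]
If $H(\cA)$ is finitely generated, then the number of quasiminimal sets among the $\cK_{i}$ may be added to the left-hand side.
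\end{proposition}
\begin{proof}
By Lemma \ref{LEM: Gates}, there are zero-dimensional gates $\Sigma_{i}\ni z_{i}$ disjoint from $\cK_{j}$ for $j<i$. Let $H_{i}$ be the group of classes in $H(\cA)$ that restrict to zero on each $\cK_{j}$ with $j<i$. Then $G(\Sigma_{i})\subset H_{i}$, and $H_{i+1}$ is the kernel of the restriction $H_{i}\to H(\cK_{i})$. Hence $\rank(H_{i}/H_{i+1})\geq\rank G(\Sigma_{i},\cK_{i})$, and so $\sum\rank G(\Sigma_{i},\cK_{i})\leq b$.

Let $\cK_{i}=\omega(x)$ be quasiminimal, with $x$ recurrent and nonperiodic. The trajectory of $x$ lies in $\cK_{i}$ and accumulates at $z_{i}$, so it meets $\Sigma_{i}$ infinitely many times. It is injective, since otherwise $\omega(x)$ would be a periodic orbit or an equilibrium. Thus, $\Sigma_{i}\cap\cK_{i}$ is infinite. It remains to apply Lemma \ref{LEM: Rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH: Count}]
Take any finite family of the sets counted by $p$ and $q$, and enumerate it so that $\cK_{i}\not\subset\cK_{j}$ for $j<i$. Each $\cK_{i}$ is the $\omega$-limit set of a recurrent point. Since the set of thin points is open in $\cA$, the semiorbit of this point contains a thin point $z_{i}$. Then $z_{i}\in\omega(z_{i})=\cK_{i}$, and hence $z_{i}\notin\cK_{j}$ for $j<i$.

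By (CR), $\cK_{i}$ lies in a single chain component. This component contains the thin recurrent point $z_{i}$, so it is not counted by $c$. Thus, we may append to the list any finite family of the components counted by $c$, and Proposition \ref{PROP: Sum} applies. The sum of $\max\{1,e(\cK)\}$ over the quasiminimal sets counted by $q$ is at least $\max\{q,e\}$. This gives (a) and (b).

For (c), let $\cK$ be a chain component. Suppose that it contains a periodic orbit $\Gamma$. Since $b\leq1$, Proposition \ref{PROP: Sum} for the pair $\Gamma,\cK$ shows that $\cK\setminus\Gamma\subset\cE$. By connectedness, $\cK=\Gamma$.

Now suppose that $\cK$ contains no periodic orbit. Let $\gamma$ be a complete trajectory in $\cK$, and suppose that $z\in\alpha(\gamma)\cup\omega(\gamma)$ is nonstationary. Then $\gamma$ meets a zero-dimensional gate $\Sigma\ni z$ infinitely many times. By item (b) of Lemma \ref{LEM: Rank}, the set $\Sigma\cap\cK$ is finite. So $\gamma$ passes twice through one of its points, and this point is periodic, a contradiction.
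\end{proof}

\section{Attractors in locally connected spaces}\label{SEC: Attractors}

Throughout this section, the assumptions of Theorem \ref{TH: Attractors} are in force. We begin with the cohomology of $\cA$.

\begin{lemma}\label{LEM: FG}
If $b<\infty$, then $H(\cA)$ is finitely generated.
\end{lemma}
\begin{proof}
By Lemma \ref{LEM: Restriction}, we may replace $\cA$ by a trapping neighborhood $\cU$. Take $F\colon\cU\to\T^{b}$ whose coordinates have independent classes. The covering space
\[
\tilde{\cU}:=\{(x,v)\in\cU\times\R^{b}\colon F(x)=v\bmod\Z^{b}\}
\]
is locally connected, so its components are open. The group $\Z^{b}$ permutes them. Let $L\subset\Z^{b}$ be the subgroup generated by their stabilizers.

If $k\in\Z^{b}$ is orthogonal to $L$, then there is a function $a\colon\tilde{\cU}\to\Z$, constant on components, with $a(x,v+m)=a(x,v)+k\cdot m$ for $m\in\Z^{b}$. Then $k\cdot v-a(x,v)$ descends to a lift of $k\cdot F$, and hence $k=0$. Thus, $L$ has rank $b$.

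For any continuous $f\colon\cU\to\T$, we have $nf=k\cdot F+g\bmod1$ for some $n\geq1$, $k\in\Z^{b}$ and a continuous real function $g$. The rule $[f]\mapsto k/n$ embeds $H(\cU)$ into $\Q^{b}$. The function $f(x)-(k\cdot v+g(x))/n$ takes finitely many values in $\T$, so it is constant on the components of $\tilde{\cU}$. Therefore, $k\cdot m/n\in\Z$ for all $m\in L$, and $H(\cU)$ embeds into the lattice dual to $L$.
\end{proof}

\subsection{Minimal sets}

Let $\Sigma$ be a zero-dimensional gate, and let $\cW$ and $\varepsilon$ satisfy \eqref{EQ: Side} for $\cY=\cA$. The closed set $\partial\cW\cap\{|h|\leq\varepsilon\}$ misses $\cA$, and hence it misses some trapping neighborhood $\cU$. From now on, we use \eqref{EQ: Clock} with $\cY=\cU$ and put $\cS:=f^{-1}(1/2)$. This set is closed in $\cU$, and $\cS\cap\cA=\Sigma$.

For $x\in\cU$, let $\tau(x)$ be the first positive time at which the trajectory of $x$ meets $\cS$. On $\cD:=\{\tau<\infty\}$, put $P(x):=\varphi^{\tau(x)}(x)$. The function $\Delta_{f}$ is continuous, and lifts of $f$ along trajectories are nondecreasing and strictly increase near half-integer values. It follows that $\cD$ is open, $\tau$ is locally bounded on $\cD$, and $\tau$ and $P$ are continuous on each of the sets $\cD\cap\cS$ and $\cD\setminus\cS$. By \eqref{EQ: Time}, we have $\tau\geq\varepsilon/2$ on $\cS$.

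\begin{lemma}\label{LEM: Small}
For any $\eta>0$, there is a trapping neighborhood $\cU_{\eta}\subset\cU$ such that all connected subsets of $\cS\cap\cU_{\eta}$ have diameter less than $\eta$.
\end{lemma}
\begin{proof}
Cover $\Sigma$ by finitely many disjoint open subsets of $\cX$ of diameter less than $\eta$, and let $\cO$ be their union. The set $\cS\setminus\cO$ is closed in $\cU$ and misses $\cA$. Take $\cU_{\eta}$ disjoint from it.
\end{proof}

Consequently, a small connected set has to follow any of its trajectories that keeps returning to $\Sigma$ in bounded time.

\begin{proposition}\label{PROP: Minimal}
A minimal set $\cM\subset\cA$ that contains a thin point is a periodic orbit, and it attracts a neighborhood of itself.
\end{proposition}
\begin{proof}
Let $\Sigma$ be a zero-dimensional gate containing the thin point. Every trajectory in $\cM$ accumulates at this point, so $\cM\subset\cD$. By compactness, there is $\eta>0$ such that the $\eta$-neighborhood of $\cM$ lies in $\cD$, and $\tau$ is bounded on it by some $\tau_{0}$. Fix $y\in\cM\setminus\cS$ and a connected open set $\cV\ni y$ of diameter less than $\eta$ contained in $\cU_{\eta}\setminus\cS$.

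We claim that $P^{n}$ is defined and continuous on $\cV$ for all $n\geq1$. This is clear for $n=1$. If it is true for $n$, then $P^{n}(\cV)$ is a connected subset of $\cS\cap\cU_{\eta}$ containing $P^{n}(y)\in\cM$. By Lemma \ref{LEM: Small}, it lies in the $\eta$-neighborhood of $\cM$, and the claim follows for $n+1$.

The $n$th visit to $\cS$ occurs no earlier than at time $(n-1)\varepsilon/2$, and $\cA$ attracts $\cV$. So, for any $\eta'>0$, we have $P^{n}(\cV)\subset\cU_{\eta'}$ for all large $n$. Thus,
\begin{equation}\label{EQ: Diam}
\operatorname{diam}P^{n}(\cV)\to0\qquad\text{as }n\to\infty.
\end{equation}

The trajectory of $y$ comes back to $\cV$ after some number $k\geq1$ of visits to $\cS$. Hence $P^{n+k}(y)\in P^{n}(\cV)$, and $d(P^{n}(y),P^{n+k}(y))\to0$ by \eqref{EQ: Diam}. Since $P$ is a continuous self-map of the compact set $\cM\cap\Sigma$, any limit point of $P^{n}(y)$ is fixed by $P^{k}$. By minimality, $\cM$ is a periodic orbit.

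By \eqref{EQ: Diam}, the sets $P^{n}(\cV)$ tend to $\cM$, and the times between consecutive visits do not exceed $\tau_{0}$. By continuity of $\varphi$ and compactness of $[0,\tau_{0}]\times\cM$, it follows that $\cM$ attracts $\cV$. Finitely many of the open sets $(\varphi^{t})^{-1}(\cV)$ cover $\cM$, and their union is attracted as well.
\end{proof}

\subsection{Entropy}

When trajectories pass near equilibria, the return times are unbounded and the previous argument breaks down. In this case, we encode the returns by a graph.

The vertices of the graph are of two kinds: the components $C$ of $\cB$ and the components $V$ of $\cU\setminus\cS$. All of them are open by local connectedness. We draw an edge $C\to V$ if the set $C\cap V\cap\{h>0\}$ is nonempty, and an edge $V\to C$ if the set $C\cap V\cap\{h<0\}$ is nonempty. These sets form an open partition of $\cB\setminus\cS$, indexed by the edges.

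\begin{lemma}\label{LEM: Graph}
If a finite connected subgraph has $n_{0}$ vertices and $n_{1}$ edges, then $n_{1}-n_{0}+1\leq b$.
\end{lemma}
\begin{proof}
Let $k$ be a finitely supported integer-valued function on the edges. We regard it as a bounded function on $\cU$ that vanishes outside $\cB\setminus\cS$. Then $u:=kh/\varepsilon$ is continuous on $\cB$, and $v:=k(h/\varepsilon-\operatorname{sgn}h)$ is continuous on $\cU\setminus\cS$. Since $u-v$ is integer-valued, they define a continuous function $F_{k}\colon\cU\to\T$, which is additive in $k$.

Suppose that $F_{k}$ has a lift $g$. Then $g-u$ equals an integer $a(C)$ on each $C$, and $g-v$ equals an integer $a(V)$ on each $V$. On $C\cap V$, we get $a(V)-a(C)=k\operatorname{sgn}h$. In other words, the value of $k$ on any edge is the increment of $a$ along it.

Fix a spanning tree of the subgraph, and let $k$ be supported on the remaining $n_{1}-n_{0}+1$ edges of the subgraph. If $[F_{k}]=0$, then $a$ is constant on the tree, and so $k=0$. Thus, $\Z^{n_{1}-n_{0}+1}$ embeds into $H(\cU)\cong H(\cA)$.
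\end{proof}

This bound does not depend on the size of the components of $\cB$. We use it in the way that a bound on branching is used for subshifts of linear complexity, cf.\ \cite{Boshernitzan}.

\begin{proposition}\label{PROP: Entropy}
Let $b<\infty$, and let $\mu$ be an ergodic measure on $\cA$ whose support contains a thin point. Then $\varphi^{1}$ has zero entropy with respect to $\mu$.
\end{proposition}
\begin{proof}
We may assume that $\mu$ is not carried by a periodic orbit. Let $\Sigma$ be a zero-dimensional gate containing the thin point. Pass to the natural extension, that is, to the translation flow on the complete trajectories $\gamma$ in $\cA$. The measure $\mu$ lifts to an ergodic measure with the same entropy.

Since $\mu(\cB\cap\cA)>0$, almost every $\gamma$ meets $\Sigma$ at a set of times that is unbounded in both directions, with gaps bounded from below. So the flow is a special flow over the return map $\hat{P}$ of $\hat{\Sigma}:=\{\gamma\colon\gamma(0)\in\Sigma\}$, which preserves an ergodic probability measure $\hat{\nu}$ \cite{Ambrose}. By Abramov's formula \cite{Abramov}, the entropy of the flow is the entropy of $\hat{P}$ divided by the mean return time.

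Let $\nu$ be the image of $\hat{\nu}$ under $\gamma\mapsto\gamma(0)$. It has no atoms. Indeed, by the Poincar\'e recurrence theorem, an atom would be a periodic point, and its orbit would have positive $\mu$-measure. We regard partitions of $\Sigma$ as partitions of $\hat{\Sigma}$. The clopen partitions of $\Sigma$ and their images under all powers of $\hat{P}$ separate almost all points of $\hat{\Sigma}$, since $\gamma$ is determined by its visits to $\Sigma$. So it suffices to show that $\hat{P}$ has zero entropy with respect to each clopen partition.

Fix $\eta>0$. Keeping $\Sigma$ and $h$, choose $\cW$ to be a finite union of disjoint open sets of diameter less than $\eta$, and then choose $\varepsilon$ and $\cU$ accordingly. The components of $\cB$ cut $\Sigma$ into a finite clopen partition $\zeta$ whose elements have diameter less than $\eta$.

A trajectory segment from $x\in\Sigma$ to $P(x)$ determines a path $C(x)\to V(x)\to C(P(x))$ in the graph. Here $C(x)\ni x$ and $V(x)\ni\varphi^{\varepsilon/4}(x)$. Both are locally constant functions of $x\in\Sigma$, so there are finitely many such paths. Consider the subgraph formed by the paths that occur with positive probability. By ergodicity, almost every trajectory uses only these paths, and it uses each of them infinitely often. Hence the subgraph is connected, and all its out-degrees $d^{+}$ and in-degrees $d^{-}$ are positive. By Lemma \ref{LEM: Graph}, summation over its vertices gives
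\[
\sum(d^{+}-1)=\sum(d^{-}-1)=n_{1}-n_{0}\leq b-1.
\]
So all degrees are at most $b$, and at most $b-1$ vertices have $d^{+}>1$.

An element $C\cap\Sigma$ of $\zeta$ almost surely determines the next one unless $C$, or its unique successor $V$, has $d^{+}>1$. Thus, at most $b^{2}$ elements of positive measure fail to determine the next one, and each of them can be followed by at most $b^{2}$ elements. The entropy of $\hat{P}$ with respect to $\zeta$ does not exceed the conditional entropy of $\hat{P}^{-1}\zeta$ given $\zeta$, which is therefore at most
\[
b^{2}\log(b^{2})\max_{Z\in\zeta}\nu(Z).
\]
As $\eta\to0$, this tends to zero because $\nu$ has no atoms. Since $\zeta$ refines any given clopen partition for small $\eta$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH: Attractors}]
Item (a) is Proposition \ref{PROP: Minimal}. Item (b) is trivial for $b=\infty$, and otherwise follows from Lemma \ref{LEM: FG} and Theorem \ref{TH: Count}. Item (c) follows from Proposition \ref{PROP: Entropy} and Lemma \ref{LEM: Restriction}.

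Let $\dimT(\cA\setminus\cE)\leq1$, and let $x$ be attracted by $\cA$. If $\omega(x)$ has no equilibria, then any of its minimal subsets is an attracting periodic orbit. The trajectory of $x$ enters the basin of this orbit, so $\omega(x)$ coincides with it. Finally, every ergodic measure either sits at an equilibrium or has a thin point in its support. Hence the statement on topological entropy follows from (c) and the variational principle.
\end{proof}

\begin{remark}\label{REM: Necessity}
Neither assumption of Theorem \ref{TH: Attractors} can be dropped. Boyle and Handelman \cite{BH94} constructed minimal Cantor systems of positive entropy that are strongly orbit equivalent to the dyadic odometer. The suspension $\cA$ of such a system is a one-dimensional minimal set with $b=1$ and positive entropy. Assumption 2) holds for $\cX=\cA$. Assumption 1) holds if $\cA$ is embedded into the convex set of probability measures on $\cA$ with the induced flow.
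\end{remark}

\section{Optimality of the estimates}\label{SEC: Sharp}

The main task in proving Theorem \ref{TH: Sharp} is to construct attractors with $e=b-1$. We use a version of the contracting Lorenz template in which the saddle has $n\geq2$ unstable separatrices.

Let $J:=\{1,\ldots,n\}\times[0,1]$. Let $\cT$ be the star obtained from $J$ by gluing all points $(j,0)$ into one point $o$, with the path metric. We regard $\cT\setminus\{o\}$ as a subset of $J$. Fix a map $\psi\colon J\to\cT$ that is $\frac12$-Lipschitz on each interval of $J$, and a decreasing homeomorphism $T\colon[0,1]\to[0,\infty]$.

On $\cT\times[0,1]$, with coordinates $(j,r,s)$, let points move so that $T(r)$ decreases and $T(s)$ increases at unit speed, infinite values remaining infinite. A point $(j,r,1)$ with $r>0$ reaches $(j,1,r)$ in time $T(r)$. For each $j$, attach a strip of segments, traversed in unit time, that lead from $(j,1,s)$ to $(\psi(j,s),1)$ for $s\in[0,1]$. We obtain a continuous semiflow on a compact space $\cX$. The return map to $\cT\times\{1\}$ is the restriction of $\psi$ to $\cT\setminus\{o\}$, and the return time is $1+T(r)$.

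The space $\cX$ results from attaching $n$ squares, each along two opposite sides, to a contractible polyhedron. So it is an ANR \cite{Hu} with the homotopy type of a wedge of $n$ circles. Let $\cA:=\bigcap_{t\geq0}\varphi^{t}(\cX)$ be the global attractor.

\begin{lemma}\label{LEM: Template}
We have $H(\cA)\cong\Z^{n}$ and $\dimT\cA\leq1$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{LEM: Restriction}. Put $Z:=\{y\in\cT\colon(y,1)\in\cA\}$. Every point of $\cA$ has a complete past in $\cA$, so $Z$ is contained in the union of $\psi(Z\setminus\{o\})$ and the $n$ points $\psi(j,0)$. Thus, the length of $Z$ is at most half of itself, and so it is zero. It follows that $\cA$ has no interior points in any of the $n$ squares that form $\cT\times[0,1]$, nor in any of the open strips. Planar sets without interior points have dimension at most $1$, and the countable sum theorem \cite{Engelking} finishes the proof.
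\end{proof}

We obtain $\psi$ by repeatedly breaking one homoclinic loop and sending it along another.

\begin{lemma}\label{LEM: Measures}
There is a map $\psi$ as above that has at least $n-1$ nonatomic ergodic invariant measures on $\cT\setminus\{o\}$.
\end{lemma}
\begin{proof}
At stage $m$, we will have a $\frac12$-Lipschitz map $\psi_{m}$ and finite orbits $O_{1},\ldots,O_{n}$ of $\psi_{m}$. The orbit $O_{l}$ starts at $(l,0)\in J$, and its other points lie in $\cT\setminus\{o\}$. We require the following:
\begin{enumerate}
\item[1)] The last points of the orbits are distinct in $J$, and $\psi_{m}\equiv o$ near each of them;
\item[2)] $\psi_{m}$ is injective near each of the other points of the orbits.
\end{enumerate}
We start from $\psi_{0}\equiv o$ and the one-point orbits $O_{l}=((l,0))$.

For $i\neq j$, the \textit{move} $(i,j)$ is defined as follows. Let $y=(l,r_{0})$ be the last point of $O_{i}$. For small $\delta\in(0,2^{-m})$, put
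\[
\psi_{m+1}(l,r):=\Bigl(j,\ \tfrac12\bigl(3\delta-|r-r_{0}-\delta|\bigr)\Bigr)\qquad\text{if }|r-r_{0}-\delta|\leq3\delta,
\]
and $\psi_{m+1}:=\psi_{m}$ elsewhere. By 1), the change is made where $\psi_{m}\equiv o$ and away from all other points of the orbits. The new map is $\frac12$-Lipschitz, is injective near $y$, and takes $y$ to $(j,\delta)$.

Append to $O_{i}$ the orbit of $(j,\delta)$ that has as many points as $O_{j}$. As $\delta\to0$, this orbit tends to $O_{j}$. By 2), its last point differs from the last point of $O_{j}$. So 1) and 2) hold at stage $m+1$ if $\delta$ is small. We also take $\delta$ so small that each appended point except the first is at least $1-2^{-m-2}$ times as far from $o$ as the corresponding point of $O_{j}$.

For any infinite sequence of moves, the maps $\psi_{m}$ converge uniformly to a $\frac12$-Lipschitz map $\psi$, and $\psi=\psi_{m}$ wherever $\psi_{m}\neq o$. Thus, all the constructed orbits are orbits of $\psi$.

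Now we choose the moves. The \textit{frequency vector} of an orbit lists the proportions of its points in the $n$ intervals of $J$. Put $O_{1},\ldots,O_{n-1}$ into $n-1$ slots, and call $O_{n}$ the spare orbit. The slots are treated cyclically in rounds $k=1,2,\ldots$. Suppose that in round $k$ the current slot holds $O_{j}$, and $O_{i}$ is spare. Apply the move $(i,j)$ at least once, and so many times that the frequency vector of $O_{i}$ comes within $\kappa2^{-k}$ of that of $O_{j}$. Then $O_{i}$, which is now longer than $O_{j}$, takes the slot, and $O_{j}$ becomes spare.

As a result, the least length $\ell_{m}$ of the orbits at stage $m$ tends to infinity. The frequency vectors in the slots converge to vectors within $\kappa$ of the first $n-1$ coordinate vectors. We fix $\kappa>0$ so small that these limits are linearly independent.

For each slot, take a weak limit point of the uniform measures on its successive orbits, viewed in $\cT$. Denote these limits by $\nu_{1},\ldots,\nu_{n-1}$. Any orbit at a stage after $m$ is a concatenation of perturbed copies of orbits of stage $m$. Since $\prod_{m\geq0}(1-2^{-m-2})\geq\frac12$, all points of such a copy except the first lie outside an open neighborhood of $o$ that depends only on $m$. Hence $\nu_{i}(\{o\})\leq1/\ell_{m}$ for all $m$, that is, $\nu_{i}(\{o\})=0$.

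Since $\psi$ is continuous on $\cT\setminus\{o\}$, it follows that each $\nu_{i}$ is invariant. It also follows that the masses of the $n$ legs form the limiting frequency vector. So the $\nu_{i}$ are linearly independent, and together they have at least $n-1$ distinct ergodic components.

Finally, each $O_{l}$ grows into an infinite orbit that accumulates at $o$. By contraction, any periodic orbit of $\psi$ in $\cT\setminus\{o\}$ has a positively invariant neighborhood bounded away from $o$. The infinite orbits cannot enter it. So the supports of the $\nu_{i}$ contain no periodic orbits, and their ergodic components are nonatomic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH: Sharp}]
All five numbers are additive under disjoint unions. A circle has $b=1$, and it realizes $(c,p,q,e)=(1,0,0,0)$ as a homoclinic loop, $(0,1,0,0)$ as a periodic orbit, and $(0,0,0,0)$ as a set of equilibria. A point realizes $b=0$. Any admissible $e$ can be written as $e_{1}+\cdots+e_{q}$ with $e_{i}\geq0$ and $\sum\max\{1,e_{i}\}=\max\{q,e\}$. So it suffices to realize $(0,0,1,k)$ for each $k\geq0$, with $b=\max\{1,k\}$ in (a) and $b=1+\max\{1,k\}$ in (b).

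We start with (b). For $k\geq1$, take $n=k+1$ and $\psi$ from Lemma \ref{LEM: Measures}. Given finitely many probability measures on $\cT\setminus\{o\}$, we can let $T(r)$ grow so slowly as $r\to0$ that it is integrable with respect to all of them. Then the $k$ measures of the lemma suspend to $k$ distinct ergodic measures of the semiflow, which are carried neither by equilibria nor by periodic orbits. Their supports are quasiminimal, so $q\geq1$ and $e\geq k$. By Lemma \ref{LEM: Template} and \eqref{EQ: Second}, we get $(c,p,q,e)=(0,0,1,k)$.

For $k=0$, take $n=2$ and a nonatomic ergodic measure $\nu$ of $\psi$. There is no other ergodic measure on $\cT\setminus\{o\}$, since otherwise a function $T$ integrable for both would violate \eqref{EQ: Second}. In particular, there are no periodic orbits. The support of $\nu$ contains $o$, since otherwise its suspension would contain a nonstationary minimal set, contrary to item (a) of Theorem \ref{TH: Attractors}. So we can choose $T$ with $\int T\,d\nu=\infty$. The semiflow still has nonperiodic recurrent points, so \eqref{EQ: Second} gives $c=p=0$ and $q=1$. An ergodic measure counted by $e$ would induce a $\psi$-invariant probability measure with integrable return time. Hence $e=0$.

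Now we turn to (a). By a theorem of Herman, Putnam and Skau \cite{HPS}, every noncyclic simple dimension group is the group of integer-valued continuous functions modulo coboundaries for some minimal homeomorphism of the Cantor set, and its extreme states correspond to the ergodic measures. This group is the first \v{C}ech cohomology group of the suspension, see \cite{BH96}. The group $\Q^{k}$ with the strict coordinatewise order has exactly $k$ extreme states. Thus, the corresponding suspension realizes $(0,0,1,k)$ with $b=k$ for $k\geq1$.

For $k=0$, take the example with $k=1$ and slow it down to a stop at a single point, so that the return time is no longer integrable. The space does not change, and nonperiodic recurrent points remain. As above, $e=0$, and \eqref{EQ: First} gives $c=p=0$ and $q=1$.
\end{proof}

\end{document}
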